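\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]

\newcommand{\cc}{\mathcal C}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\p}{\partial}

\begin{document}

\title{Preservation of constraints in variational discrete systems:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Dittrich and H\"ohn that a local evolution move of a variational discrete system preserves the post--constraint surface and its pre--symplectic form, once the pre--constraints of the move are imposed. The constraint surface is parametrized by solutions of the equations of motion, so that no individual constraint has to be followed through the move. The theorem then reduces to one substitution and one exterior derivative. The argument covers the four types of local moves and the global moves at once and needs no rank assumption. The same parametrization yields the Poisson algebra of the constraints from the symmetry of a Hessian, as well as the exact change in the number of constraints under a move.
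\end{abstract}

\section{Introduction}

When a lattice changes in time, variables enter and leave the equal time hypersurface. The canonical evolution is then neither defined everywhere nor unique. Pre--constraints decide whether a move can be performed, and post--constraints hold after it has been performed. Dittrich and H\"ohn developed the analysis of these constraints in \cite{DH}, building on \cite{DH0} and on the discrete mechanics of \cite{MW}.

Their central result on the preservation of constraints and of the symplectic structure is \cite[Theorem 4.1]{DH}. It states that a local move $k\rightarrow k+1$ carries the post--constraint surface at $k$, intersected with the pre--constraint surface of the move, to the post--constraint surface at $k+1$, and that it preserves the restricted symplectic forms. Their counting of propagating degrees of freedom on an evolving slice rests on this theorem.

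The proof in \cite[Appendix C]{DH} treats four types of moves separately. It restricts the symplectic form to partial constraint surfaces, determines the functional form of any further constraint that lowers its rank, and transports such constraints through the move. We know of no other proof; the later work \cite{H2} quotes the result. There is a shorter computation in \cite[Appendix B]{DH}, which exhibits a move as a canonical transformation for one choice of its free parameters. It does not, however, treat the post--constraints inherited from earlier moves.

The proof below uses only two observations:
\begin{itemize}
\item If the bulk variables are kept in the action, the equations defining the post--constraint surface at $k+1$ \emph{are} the equations of the move, with the post--momenta at $k$ substituted.
\item Across the move, the canonical one--form changes by the differential of the action of the move.
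\end{itemize}
The case distinction, the classification of constraints and the rank counting all disappear. We shall also derive the second structural theorem of that paper, the constraint algebra \cite[Theorem 5.1]{DH}. Its original proof is already short, and there the gain is only that one identity replaces the separate bracket computations and also covers bulk variables.

The ingredients are classical. The second observation is Hamilton's generating function identity, which is standard in discrete mechanics \cite{MW} and has a lattice counterpart in the multisymplectic formula (see \cite{AZ}). An action with unsolved bulk variables is a generating family \cite{Hor,TU}, and such families are composed by addition \cite{GS}. Discrete dynamics is treated as a symplectic relation in \cite{MMS}. Closest to our argument are the remark in \cite[eq.~(2.12)]{DH0} that all momenta are derivatives of the action of the past or future region, and the updating of quantum propagators in \cite{H2}. Global moves with quadratic actions are analysed in \cite{Hq,Kan}. What we add is the use of these ideas to prove the theorem. None of the cited results is assumed.

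Section \ref{sec_prelim} fixes the definitions. Section \ref{sec_local} states and proves the preservation theorem. Section \ref{sec_con} derives the constraint algebra and the counting of constraints, and section \ref{sec_conc} concludes. An appendix checks that eliminating the bulk variables leads to the same constraint surfaces.

\section{Preliminaries: actions and constraint surfaces}\label{sec_prelim}

All functions are smooth and all manifolds finite dimensional. Indices are suppressed, with a dot denoting contraction. On a phase space $T^*\cq$ with coordinates $(x,p)$ we use
\[
\theta=p\cdot dx,\qquad \omega=-d\theta,\qquad \{F,G\}=\p_xF\cdot\p_pG-\p_pF\cdot\p_xG .
\]

Consider the evolution from an initial step up to the present one. Its action is a function $W(a,y,x)$ of the initial data $a$, the bulk variables $y$ and the variables $x$ of the present step. Only the bulk variables are varied in the equations of motion.

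\begin{Definition}\label{def_post}
The \emph{post--constraint surface} of $W$ is
\begin{equation}\label{post}
\cc^+=\big\{\,(x,\p_xW(a,y,x))\;:\;a,y,x\text{ satisfy }\p_yW(a,y,x)=0\,\big\}.
\end{equation}
A \emph{post--constraint} is a function on $T^*\cq$ that vanishes on $\cc^+$.
\end{Definition}

For a global move with action $S_n(x_{n-1},x_n)$ there is no $y$, and (\ref{post}) is the image $\cc_n^+$ of the post--Legendre transform. The pre--momenta of the next move are $-\p S_{n+1}/\p x_n$. The \emph{pre--constraint surface} $\cc^-_n$ is therefore given by (\ref{post}) with $W=-S_{n+1}$ and $a=x_{n+1}$.

In the presence of bulk variables, \cite[section 3.5]{DH} gives two descriptions of the momenta. One either imposes the bulk equations after the Legendre transform, as in (\ref{post}), or first passes to an effective action. We use the first description. For completeness, their equivalence is reproved in appendix \ref{app_eff}.

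\section{Local dynamics}\label{sec_local}

\subsection{Momentum updating}

For a move $k\rightarrow k+1$ we split the variables as $x=(z,u,v)$. The $z$ belong to both steps, the $u$ are removed by the move and the $v$ are introduced by it. In the notation of \cite{DH}, $z=(x^b,x^e)$, $u=x^o$ and $v=x^n$. Unprimed quantities refer to step $k$ and primed ones to step $k+1$.

As in \cite{DH}, the phase spaces are extended by dummy variables $v$ at $k$ and $u'$ at $k+1$, on which no action depends. The extended phase spaces $\bar\cp_k$ and $\bar\cp_{k+1}$ then have the same dimension $2Q$.

Let $S(z,u,v')$ be the action of the move. \emph{Momentum updating} $\fh_k$ is defined by
\begin{equation}\label{update}
\begin{aligned}
z'&=z, &\qquad p'_z&=p_z+\p_zS,\\
p_u&=-\p_uS, & p'_u&=0,\\
p_v&=0, & p'_v&=\p_{v'}S .
\end{aligned}
\end{equation}
These equations contain all four types of moves of \cite[section 4.2]{DH}:
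\begin{center}
\begin{tabular}{ll}
\hline
type I & there is no $u$\\
type II & there is no $v$\\
type III & there are equally many $u$ and $v$\\
type IV & there is neither $u$ nor $v$\\
\hline
\end{tabular}
\end{center}
We allow any numbers of $z$, $u$ and $v$.

The solutions of (\ref{update}) form a submanifold $\Gamma\subset\bar\cp_k\times\bar\cp_{k+1}$ with coordinates $(z,p_z,u,v,u',v')$. In general $\fh_k$ is multivalued, because (\ref{update}) leaves free parameters. The image of a set under $\fh_k$ is taken over all values of these parameters. A \emph{branch} of $\fh_k$ is a smooth map whose graph lies in $\Gamma$.

The \emph{partial pre--constraint surface} of the move is
\begin{equation}\label{K}
\ck^-_k=\big\{\,(x,p)\in\bar\cp_k\;:\;p_u=-\p_uS(z,u,v')\text{ for some }v'\,\big\}.
\end{equation}
For types I and IV it is all of $\bar\cp_k$.

Finally, let $W(a,y,z,u)$ be the action up to step $k$, with post--constraint surface $\cc^+_k$. By additivity, the action up to step $k+1$ is $W+S$, and $u$ has become a bulk variable. Its post--constraint surface is $\cc^+_{k+1}$.

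\subsection{Preservation of the constraint surface and of the symplectic structure}

\begin{Theorem}[{\cite[Theorem 4.1]{DH}}]\label{thm_main}
For arbitrary $W$ and $S$ the following holds.
\begin{itemize}
\item[(i)] The points of $\cc^+_k$ that have an image under $\fh_k$ are exactly those of $\cc^+_k\cap\ck^-_k$, and
\[
\fh_k(\cc^+_k\cap\ck^-_k)=\cc^+_{k+1}.
\]
For types I and IV this reads $\fh_k(\cc^+_k)=\cc^+_{k+1}$.
\item[(ii)] The forms $\omega_k$ and $\omega_{k+1}$ have the same pull--back to $\Gamma$. Hence, whenever the surfaces in (i) are submanifolds, with embeddings $\iota_k:\cc^+_k\cap\ck^-_k\hookrightarrow\bar\cp_k$ and $\iota_{k+1}:\cc^+_{k+1}\hookrightarrow\bar\cp_{k+1}$, every branch of $\fh_k$ between them satisfies
\[
\fh_k^*\,\iota_{k+1}^*\,\omega_{k+1}=\iota_k^*\,\omega_k .
\]
\end{itemize}
In particular, the post--constraints at $k+1$ are precisely the functions whose pull--back vanishes on $\cc^+_k\cap\ck^-_k$ for all values of the free parameters.
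\end{Theorem}

\begin{proof}
Apply definition \ref{def_post} to $W+S$, whose bulk variables are $y$ and $u$. A point $(x',p')$ lies in $\cc^+_{k+1}$ if and only if there are $a,y,u$ such that, with $z=z'$,
\begin{equation}\label{new}
\p_yW=0,\quad \p_uW=-\p_uS,\quad p'_z=\p_zW+\p_zS,\quad p'_u=0,\quad p'_v=\p_{v'}S .
\end{equation}
Substitute $p=\p_xW$, which includes $p_v=0$. The first equation in (\ref{new}) is the condition under which $(x,\p_xW)$ parametrizes $\cc^+_k$, and the others turn into (\ref{update}). Thus $\cc^+_{k+1}=\fh_k(\cc^+_k)$. Apart from $p_v=0$, which holds on $\cc^+_k$, the only condition that (\ref{update}) places on $(x,p)$ is (\ref{K}). This proves (i), and with it the last assertion.

On $\Gamma$, equations (\ref{update}) give
\begin{equation}\label{dS}
\theta_{k+1}-\theta_k=(p'_z-p_z)\cdot dz-p_u\cdot du+p'_v\cdot dv'=dS .
\end{equation}
Taking the exterior derivative yields $\omega_{k+1}=\omega_k$ on $\Gamma$. Pulling this back along the graph of a branch proves (ii).
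\end{proof}

\noindent{\bf Global moves.} If there is no $z$, then (\ref{update}) is a global move, and its domain is the pre--constraint surface. Equation (\ref{dS}) therefore also proves that global evolution is pre--symplectic, which is \cite[Theorem 3.1]{DH} and \cite[Theorem 6.1]{DH0}.

\medskip
\noindent{\bf Individual constraints.} The statement in \cite{DH} closes by saying that post--constraints are mapped to post--constraints. To see what happens to a single constraint function, choose the dummy variables so that $x'=x$. Then (\ref{update}) is a restriction of the diffeomorphism
\[
\tau(x,p)=(x,p+dS(x))
\]
of \cite[Appendix B]{DH}. By (\ref{new}), $\cc^+_{k+1}$ is obtained from $\tau(\cc^+_k)\cap\{p'_u=0\}$ by letting the dummy variable $u'$ vary freely.

For types I and IV there is no $u'$. Hence $C\mapsto C\circ\tau^{-1}$ is a bijection between the post--constraints at $k$ and those at $k+1$.

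For types II and III, each $C\circ\tau^{-1}$ vanishes on $\tau(\cc^+_k)\cap\{p'_u=0\}$, but it may act as a gauge condition on $u'$. For these types the closing sentence has to be understood for the constraint surfaces, as in theorem \ref{thm_main}. The following example shows that an individual constraint can be used up. Corollary \ref{cor_count} will show that the number of constraints nevertheless does not drop.

\begin{Example}\label{ex}
Take the massless scalar field of \cite{DH}. An equilateral triangle with field values $z^1,z^2,u$ has the action
\[
S_\Delta=\tfrac14\big((z^1-z^2)^2+(u-z^1)^2+(u-z^2)^2\big),\qquad \psi:=\p_uS_\Delta=u-\tfrac12(z^1+z^2).
\]
Let a 1--2 Pachner move create $u$ on an unconstrained slice, so that $W=a\cdot z+S_\Delta$. Then remove $u$ by a 2--1 move, which is of type II with $S=S_\Delta$. One finds
\[
\cc^+_k=\{p_u=\psi\},\qquad \ck^-_k=\{p_u=-\psi\},\qquad \cc^+_{k+1}=\{p'_u=0\}.
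\]
The post--constraint $p_u-\psi$ has served to determine $u$. Its transport under $\tau$ is $p'_u-2\psi(z',u')$, which only fixes the dummy variable $u'$.
\end{Example}

\section{Constraint algebra and counting}\label{sec_con}

\subsection{First and second class constraints}

Call $W$ \emph{clean} if the solutions of $\p_yW=0$ form a submanifold whose tangent spaces are the kernels of $d(\p_yW)$. This is automatic if there are no bulk variables, or if $d(\p_yW)$ has constant rank. We write $W''$ for the Hessian with respect to all the variables $(a,y,x)$.

\begin{Lemma}\label{lem}
Let $C$ be a post--constraint of a clean action $W$. At each solution there is a vector $\xi_C=(0,\mu,\p_pC)$ with
\begin{equation}\label{key}
W''\xi_C=(0,0,-\p_xC).
\end{equation}
\end{Lemma}

\begin{proof}
The function $C(x,\p_xW)$ vanishes on all solutions, so its differential annihilates the kernel of $d(\p_yW)$. It therefore equals $-\mu\cdot d(\p_yW)$ for some $\mu$. By the chain rule,
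\[
\mu\cdot d(\p_yW)+\p_pC\cdot d(\p_xW)=-\p_xC\cdot dx,
\]
which is (\ref{key}).
\end{proof}

\begin{Theorem}[{\cite[Theorem 5.1]{DH}}]\label{thm_alg}
The post--constraints of a clean action Poisson commute with each other on $\cc^+$. The same holds for the pre--constraints on $\cc^-$.

Furthermore, let ${}^+C$ be a post--constraint of $S_n(x_{n-1},x_n)$ and ${}^-C$ a pre--constraint of $S_{n+1}(x_n,x_{n+1})$. Then $R=\p_p{}^+C$ is a right null vector of $\p^2S_n/\p x_{n-1}\p x_n$, and $L=\p_p{}^-C$ is a left null vector of $\p^2S_{n+1}/\p x_n\p x_{n+1}$. On $\cc^-_n\cap\cc^+_n$,
\begin{equation}\label{LHR}
\{{}^-C,{}^+C\}=L\cdot HR,\qquad H=\frac{\p^2(S_n+S_{n+1})}{\p x_n\,\p x_n},
\end{equation}
where $H$ is evaluated on any solution through the given point.
\end{Theorem}

\begin{proof}
For two post--constraints $C$ and $D$, equation (\ref{key}) and the symmetry of $W''$ give
\[
\{C,D\}=\xi_C\cdot W''\xi_D-\xi_D\cdot W''\xi_C=0 .
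\]
Pre--constraints are the post--constraints of $-S_{n+1}$, so they are covered as well.

For $W=S_n$ and $W=-S_{n+1}$, the $a$--components of (\ref{key}) are the two null vector statements. The $x$--components read
\[
\p_x{}^+C=-(\p^2_{x_n}S_n)R,\qquad \p_x{}^-C=(\p^2_{x_n}S_{n+1})L .
\]
Inserting them into the bracket gives (\ref{LHR}).
\end{proof}

Expanding $L$ and $R$ in bases of null vectors produces the coefficient functions $\gamma$ and $\rho$ in the statement of \cite{DH}. If ${}^+C={}^-C$, then $L=R$, and subtracting the last two equations gives $HR=0$. This recovers the null vector that \cite[Theorem 5.2]{DH} associates to a gauge generator.

\subsection{The number of constraints on an evolving slice}

We return to a local move and derive the consequence that \cite[section 4.2]{DH} draws from the preservation theorem. To count constraints we need smooth surfaces. We therefore work near one solution of (\ref{new}). We assume that $W$ and $W+S$ are clean, and that the maps parametrizing $\cc^+_k$, $\ck^-_k$ and $\cc^+_{k+1}$ have constant rank.

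Denote the tangent spaces of these three surfaces by $A$, $B$ and $A'$. The numbers of independent post--constraints are $N_k=\operatorname{codim}A$ and $N_{k+1}=\operatorname{codim}A'$.

The symplectic complements $A^\perp$ and $B^\perp$ consist of the Hamiltonian vectors of the post-- and pre--constraints, respectively. Hence
\[
b=\dim(B^\perp\cap A)-\dim(B^\perp\cap A^\perp)
\]
counts the pre--constraints of the move that commute with all post--constraints at $k$ and are independent of them. It is non--negative because $A^\perp\subset A$ by theorem \ref{thm_alg}.

\begin{Corollary}\label{cor_count}
Under these assumptions, $N_{k+1}=N_k+b$. In particular, the number of post--constraints never decreases, and it is unchanged by moves of types I and IV.
\end{Corollary}

\begin{proof}
In a chart, $\ck^-_k$ is the post--constraint surface of $c_z\cdot z+c_v\cdot v-S$, with $a=(c_z,c_v,v')$ and no bulk variables. By theorem \ref{thm_alg}, each of $A$, $B$, $A'$ thus contains its symplectic complement. Consequently, $A/A^\perp$ is symplectic of dimension $2(Q-N_k)$, and $\omega_{k+1}$ has rank $2(Q-N_{k+1})$ on $A'$.

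By cleanness and constant rank, the three tangent spaces are parametrized by the linearizations of (\ref{post}), (\ref{K}) and (\ref{new}). The substitution in the proof of theorem \ref{thm_main} applies equally to these linearizations. It shows that the vectors tangent to $\Gamma$ whose unprimed component lies in $A$ project onto $A\cap B$ at step $k$, and onto $A'$ at step $k+1$. By theorem \ref{thm_main}(ii), the rank of $\omega_{k+1}$ on $A'$ therefore equals the rank of $\omega_k$ on $A\cap B$.

Let $U$ be the image of $A\cap B$ in $A/A^\perp$. Its symplectic complement is the image of
\[
(A^\perp+B^\perp)\cap A=A^\perp+(B^\perp\cap A).
\]
This image has dimension $b$, and it lies in $U$ because $B^\perp\subset B$. So $U$ has codimension $b$ and $b$ null directions, and the rank in question is $2(Q-N_k)-2b$. Equating this with $2(Q-N_{k+1})$ gives the claim. For types I and IV we have $B^\perp=0$, and hence $b=0$.
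\end{proof}

In example \ref{ex}, $\{p_u+\psi,\,p_u-\psi\}=2$. The pre--constraint is thus second class, $b=0$, and indeed $N_k=N_{k+1}=1$.

\section{Conclusions}\label{sec_conc}

The preservation theorem of Dittrich and H\"ohn follows from the two equations (\ref{new}) and (\ref{dS}). The first expresses the additivity of the action, and the second says that the action generates the move. Neither refers to the type of the move or to the form of a constraint. Regularity is needed only to regard the constraint surfaces as manifolds, to compute brackets in the presence of bulk variables, and to count.

By corollary \ref{cor_count}, the number $2(Q-N_k)$ of degrees of freedom propagating onto an evolving slice drops by exactly $2b$ in each move. Where ranks jump, as they do at flat solutions of four--dimensional Regge Calculus \cite{DH}, this count need not apply. Part (i) of theorem \ref{thm_main} and the identity on $\Gamma$ remain valid there.

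\appendix

\section{Comparison with effective actions}\label{app_eff}

We check that (\ref{post}) agrees with the surface obtained from the effective action of \cite[section 3.5]{DH}. That action is constructed locally in the following situation. The solutions of $\p_yW=0$ form a manifold $\Sigma$. The projection $(a,y,x)\mapsto(a,x)$ is a submersion, with connected fibres, from $\Sigma$ onto a submanifold $M=\{H_h(a,x)=0\}$. The differentials $dH_h$ of these boundary data constraints are independent, and there may be none.

On $\Sigma$ we have $dW=\beta$, where $\beta=\p_aW\cdot da+\p_xW\cdot dx$. So $W$ is constant along the fibres and descends to a function $w$ on $M$. Extend $w$ to a neighbourhood of $M$. At each point of $\Sigma$ the covector $\beta-dw$ annihilates $TM$. Hence
\begin{equation}\label{eff}
\beta=dw+\Lambda^h\,dH_h
\end{equation}
for unique functions $\Lambda^h$ on $\Sigma$.

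If there are no $H_h$, then $w$ is Hamilton's principal function, and (\ref{eff}) gives $\p_xw=\p_xW$. Otherwise the effective action of \cite{DH} is $w+\Lambda^hH_h$. There it is assumed that the $\Lambda^h$ depend invertibly on free parameters of the solution, so that they act as Lagrange multipliers. Varying them imposes $H_h=0$, and the resulting post--momenta are $\p_xw+\Lambda^h\p_xH_h$. By (\ref{eff}) these again equal $\p_xW$. In both cases the effective action yields the surface (\ref{post}).

\end{document}
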